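\documentclass[english,prb,amsmath,amssymb,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Universal separability thresholds for arbitrary density matrices\\ from a composition law for local white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positivity under partial transposition, that is, under local time reversal, is necessary for separability but in general not sufficient. We show that it answers a worst-case question exactly, for any number $N$ of subsystems: how much local white noise makes \emph{every} density matrix separable across a cut $A|B$? Write the noise on the $n$-th subsystem, up to normalization, as $X\mapsto(\tr X)I+c_nX$ with $c_n\ge1$. Let $C_A$ and $C_B$ be the products of the $c_n$ on the two sides. Then all outputs are separable across the cut in all local dimensions if and only if they all have a positive partial transpose, and this happens if and only if $(C_A-1)(C_B-1)\le3$. The case $N=2$ is due to Lami and Huber. The extension rests on an identity which merges the noise on many subsystems into one noisy channel. It yields a sufficient separability criterion for arbitrary $D^N\times D^N$ density matrices, whose constant cannot be improved uniformly in $D$. For full separability of $N$ subsystems of any fixed dimension $D$, we prove that the threshold visibility obeys $1/N\le(D+1)p_{th}-1<11/N$. This fixes the order of its approach to the entanglement-breaking point.
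\end{abstract}

\maketitle

\section{Introduction}

Protocols that rely on entanglement are run on noisy subsystems, so one needs to know when the state at hand has become separable \cite{RMP}. The best known test is the positive partial transpose (PPT) criterion \cite{Peres,HHH}, which can be read as a test of local time reversal \cite{STV}. It decides separability in dimensions $2\otimes2$ and $2\otimes3$, while the general problem is NP-hard \cite{Gurvits}.

Skorobagatko \cite{Sk} proposed, on heuristic causal grounds, to extend the time-reversal test to all density matrices of $N$ subsystems of dimension $D$. His criterion consists of quadratic inequalities in the matrix elements. From it he derived thresholds $p_{th}(N,D)$ for the separability of $m$ subsystems from the rest, within certain one-parameter families. As we show in Sec.~\ref{sec:det}, those inequalities do not imply separability. The aims of Ref.~\cite{Sk} therefore remain to be met: a criterion applicable for all $N$ and $D$, thresholds with an explicit dependence on these numbers, and a precise sense in which local time reversal determines them.

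We pursue these aims for local white noise, and ask for thresholds that hold for \emph{all} input states at once. Channels with only separable outputs are called entanglement annihilating \cite{MZ}. For two subsystems the threshold is known. It was found for qubits in Refs.~\cite{MZ,FRZ}, studied in higher dimensions in Ref.~\cite{FZ}, and determined in all dimensions by Lami and Huber \cite{LH}. Much less is known for $N\ge3$. Filippov, Melnikov and Ziman \cite{FMZ} obtained numerical sufficient conditions for up to six qubits. It follows from Refs.~\cite{MRW,CMW} that the threshold tends to the entanglement-breaking value as $N\to\infty$. We know of no earlier exact threshold beyond $N=2$, and of no matching bounds on the rate of this convergence.

Below we find the exact dimension-independent threshold for every cut, every $N$, and arbitrary noise strengths on the individual subsystems (Theorem~\ref{th:cut}). It coincides with the threshold of the time-reversal test. Inverting the noise turns it into a criterion for arbitrary density matrices (Theorem~\ref{th:crit}). We also determine the order of the finite-size correction to the threshold of full separability, uniformly in $N$ and $D$ (Theorem~\ref{th:full}).

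The central idea is that the noise on a group of subsystems is a mixture of simpler maps. In each of them a part of the group passes through \emph{one} collective white-noise channel, and the rest is measured. The parameter of the collective channel is the same in every term. The $N$-body problem thereby reduces to the two-body one, and a random encoding shows that the reduction loses nothing at large $D$.

Section~\ref{sec:two} treats two subsystems. Section~\ref{sec:comp} derives the composition law, and Sec.~\ref{sec:gen} applies it to arbitrary $N$. Section~\ref{sec:crit} states the criterion for density matrices. Section~\ref{sec:disc} discusses the thresholds, full separability and arrays of qubits, and Sec.~\ref{sec:concl} concludes. Two derivations are given in Appendix~\ref{app}.

\section{Local time reversal and separability for two subsystems}\label{sec:two}

We work in $\bigotimes_{n=1}^N\mathbb C^{D_n}$ with finite $D_n\ge2$. An operator is \emph{separable} for a partition of the subsystems into groups if it is a sum of tensor products of positive operators on these groups. It is \emph{fully separable} if this holds with each subsystem forming its own group. Such operators form closed convex cones, so normalization plays no role. An \emph{output} of a map always means the image of a positive operator.

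\subsection{Determinants in a fixed basis}\label{sec:det}

For qubits, the criterion of Ref.~\cite{Sk} declares $\rho$ separable when the determinants
\begin{equation}\label{det}
\rho_{kk}\,\rho_{\bar k\bar k}-\big|(\rho^{T_B})_{k\bar k}\big|^2
\end{equation}
are all nonnegative. Here $k$ is a bit string, $\bar k$ is its complement, and $T_B$ is the transposition of a group $B$ of qubits. These conditions are necessary, but they are not sufficient. If all amplitudes of a pure state have the same modulus, so do all entries of $\rho$ and of $\rho^{T_B}$, and every determinant (\ref{det}) vanishes. The maximally entangled state $\frac12(\ket{00}+\ket{01}+\ket{10}-\ket{11})$ thus passes the test. We shall instead certify separability by explicit decompositions.

\subsection{White noise and measure-and-prepare maps}

On $\mathbb C^D$ let $\iota(X)=X$ and $\tau(X)=(\tr X)I$. White noise with visibility $0\le p<1$ is the depolarizing channel
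\begin{equation}
\Delta_p=p\,\iota+\frac{1-p}{D}\,\tau=\frac{1-p}{D}\,\Lambda_c ,
\end{equation}
where
\begin{equation}\label{Lambda}
\Lambda_c=\tau+c\,\iota,\qquad c=\frac{Dp}{1-p}.
\end{equation}
Since $\Delta_{p'}=\Delta_{p'/p}\circ\Delta_p$ for $p'<p$, lowering a visibility preserves both separability and the PPT property of the outputs.

Two members of the family (\ref{Lambda}) are measure-and-prepare maps \cite{HH,HSR}. With $dz$ the uniform probability measure on unit vectors,
\begin{align}
\Lambda_1(X)&=D(D+1)\int\bra zX\ket z\,\ket z\bra z\,dz,\label{mp1}\\
\Lambda_{-1/D}(X)&=(D+1)\int\bra zX\ket z\,(I-\ket z\bra z)\,dz.\label{mp2}
\end{align}
Hence a subsystem with $c\le1$, i.e.\ with $p\le1/(D+1)$, is separated from everything else. This is the entanglement-breaking range. From now on all noise parameters satisfy $c_n\ge1$.

We shall repeatedly use the following rule.

\emph{Rule M. Let a map $\Phi$ act on some of the subsystems and have separable outputs for some partition of them. Apply (\ref{mp1}) or (\ref{mp2}) to each remaining subsystem. Then all outputs are separable for the same partition, with each remaining subsystem added as its own group.}

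Indeed, such an output is an integral of terms $\Phi(\bra{\mathbf z}\rho\ket{\mathbf z})\otimes\omega_{\mathbf z}$. Here $\mathbf z$ is a product vector of the remaining subsystems and $\omega_{\mathbf z}$ is a product of positive operators.

\subsection{The two-body threshold}

The next lemma is a case of the results of Ref.~\cite{LH}. We include a short proof.

\begin{lemma}\label{lem:two}
Let $\alpha,\beta\ge0$ and $0\le\zeta\le\alpha+\beta+2$. In any dimensions, all outputs of
\begin{equation}\label{twomap}
\tau\otimes\tau+\alpha\,\iota\otimes\tau+\beta\,\tau\otimes\iota+\zeta\,\iota\otimes\iota
\end{equation}
are separable. In particular this holds for $\Lambda_a\otimes\Lambda_b$ with $a,b\ge1$ and $(a-1)(b-1)\le3$. If $(a-1)(b-1)>3$, then $\Lambda_a\otimes\Lambda_b$ sends a two-qubit Bell state to an operator that is not PPT.
\end{lemma}

\begin{proof}
The case $\zeta=0$ is clear. By convexity it remains to treat $\zeta=\alpha+\beta+2$, where the map equals
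\[
(\tau\otimes\tau+2\,\iota\otimes\iota)+\alpha\,\iota\otimes\Lambda_1+\beta\,\Lambda_1\otimes\iota .
\]
Rule M covers the last two terms. For the first, take a unit vector in Schmidt form, $\ket\psi=\sum_js_j\ket{jj}$. Put $\ket z=\sum_j\sqrt{s_j}\,e^{i\phi_j}\ket j$ with independent uniform phases. Then
\[
\mathbb E\,\ket{z\bar z}\bra{z\bar z}=\ket\psi\bra\psi+\sum_{j\ne k}s_js_k\ket{jk}\bra{jk}.
\]
Since $2s_js_k\le1$ for $j\neq k$, the operator $I+2\ket\psi\bra\psi$ is separable \cite{VT}.

The map $\Lambda_a\otimes\Lambda_b$ has $\zeta=ab$, and $ab\le a+b+2$ is the same as $(a-1)(b-1)\le3$. It sends the Bell projector $\Omega$ on $\mathbb C^2\otimes\mathbb C^2$ to $(1+\frac{a+b}2)I+ab\,\Omega$. The partial transpose of this operator has the eigenvalue $\frac12[3-(a-1)(b-1)]$.
\end{proof}

\section{Composition law for local white noise}\label{sec:comp}

For a group $G$ of subsystems write
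\begin{equation}
\mathcal L_G=\bigotimes_{n\in G}\Lambda_{c_n},\qquad C_G=\prod_{n\in G}c_n ,
\end{equation}
with $C_\emptyset=1$. For a nonempty $S\subseteq G$, let $\Lambda^{[S]}_C$ denote the map (\ref{Lambda}) acting on $S$ as one composite system:
\[
\Lambda^{[S]}_C=\bigotimes_{n\in S}\tau+C\bigotimes_{n\in S}\iota .
\]

\subsection{From many channels to one}

\begin{theorem}\label{th:comp}
Let all $c_n\ge1$ and $C=C_G>1$. In any local dimensions,
\begin{equation}\label{comp}
\mathcal L_G=\sum_{\emptyset\ne S\subseteq G}\theta_S\;\Lambda^{[S]}_C\otimes\bigotimes_{n\in G\setminus S}\Lambda_1 ,
\end{equation}
where the weights
\begin{equation}\label{theta}
\theta_S=\frac{C-(-1)^{|S|}\,C_{G\setminus S}}{C^2-1}\prod_{n\in S}(c_n-1)
\end{equation}
are nonnegative and sum to one.
\end{theorem}

\begin{proof}
The weights are nonnegative because $C_{G\setminus S}\le C$. Formula (\ref{theta}) also gives $\theta_\emptyset=0$.

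Introduce commuting variables $t_n,u_n$ and put $v_n=t_n+u_n$. Let $t_S,u_S,v_S$ denote products over $S$, and let $\epsilon_S=\prod_{n\in S}(c_n-1)$. We have
\begin{align*}
t_n+c_nu_n&=v_n+(c_n-1)u_n,\\
c_nt_n+u_n&=c_nv_n-(c_n-1)u_n .
\end{align*}
Multiplying over $n\in G$ gives
\begin{align*}
P&:=\prod_n(t_n+c_nu_n)=\sum_S\epsilon_S\,u_Sv_{G\setminus S},\\
P^*&:=\prod_n(c_nt_n+u_n)=\sum_S(-1)^{|S|}C_{G\setminus S}\,\epsilon_S\,u_Sv_{G\setminus S}.
\end{align*}
Therefore
\begin{equation}\label{id1}
\sum_S\theta_S\,u_Sv_{G\setminus S}=\frac{CP-P^*}{C^2-1}.
\end{equation}
Exchanging $t_n$ with $u_n$ for all $n$ fixes each $v_n$ and swaps $P$ with $P^*$. Thus
\begin{equation}\label{id2}
\sum_S\theta_S\,t_Sv_{G\setminus S}=\frac{CP^*-P}{C^2-1}.
\end{equation}
Adding $C$ times (\ref{id1}) to (\ref{id2}), we obtain
\[
\sum_S\theta_S\,(t_S+Cu_S)\,v_{G\setminus S}=P .
\]
The coefficient of $t_G$ shows that $\sum_S\theta_S=1$. Each monomial contains exactly one of $t_n,u_n$ for every $n$. We may therefore substitute $\tau$ for $t_n$ and $\iota$ for $u_n$ in the $n$-th tensor factor, which gives (\ref{comp}).
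\end{proof}

If $C=1$, then (\ref{comp}) holds trivially with a single term, $S$ being any one subsystem. As an example, for two equal channels the law reads
\begin{multline}
(c^2+1)\,\Lambda_c\otimes\Lambda_c=c\,\Lambda_{c^2}\otimes\Lambda_1+c\,\Lambda_1\otimes\Lambda_{c^2}\\
+(c-1)^2\Lambda^{[12]}_{c^2}.
\end{multline}

\subsection{Recovering the single channel by random encoding}

The collective channel can also be extracted from $\mathcal L_G$, with a slightly smaller parameter. The calculation is a second-moment average of the kind used in random quantum coding \cite{HHWY}. It is carried out in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:code}
For any $K$, let $V:\mathbb C^K\to\bigotimes_{n\in G}\mathbb C^{D_n}$ have independent standard complex Gaussian entries. Then
\begin{equation}\label{code}
\mathbb E\,V^\dagger\mathcal L_G(VXV^\dagger)V=Z\,\Lambda_{\Gamma_G}(X),
\end{equation}
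where $Z=\prod_{n\in G}D_n(D_n+c_n)$ and
\begin{equation}\label{Gamma}
\Gamma_G=\prod_{n\in G}\frac{1+c_nD_n}{D_n+c_n}.
\end{equation}
\end{lemma}

Note that $1\le\Gamma_G\le C_G$, and that $\Gamma_G\to C_G$ when all $D_n\to\infty$ at fixed $c_n$.

\section{Generalisation to an arbitrary number of subsystems}\label{sec:gen}

Let $\mathcal L=\bigotimes_{n=1}^N\Lambda_{c_n}$.

\subsection{Separability across a cut}

\begin{theorem}\label{th:cut}
Let $A|B$ be a cut of $N\ge2$ subsystems, and fix parameters $c_n\ge1$. The following are equivalent.

(i) In all local dimensions, every output of $\mathcal L$ is separable across $A|B$.

(ii) In all local dimensions, every output of $\mathcal L$ is PPT across $A|B$.

(iii) The parameters satisfy
\begin{equation}\label{main}
(C_A-1)(C_B-1)\le3 .
\end{equation}

Moreover, in any given dimensions some output fails to be PPT across $A|B$ whenever
\begin{equation}\label{conv}
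(\Gamma_A-1)(\Gamma_B-1)>3 .
\end{equation}
\end{theorem}

\begin{proof}
Assume (iii) and apply Theorem~\ref{th:comp} to $A$ and to $B$. Then $\mathcal L$ is a convex combination of maps
\[
\Lambda^{[S]}_{C_A}\otimes\Lambda^{[S']}_{C_B}\otimes\bigotimes_{n\notin S\cup S'}\Lambda_1,
\qquad S\subseteq A,\quad S'\subseteq B .
\]
By Lemma~\ref{lem:two}, the first two factors have outputs separable across $S|S'$. By Rule M, the outputs of the whole product are separable across $A|B$. This proves (i), and (i) implies (ii).

Now fix the dimensions and suppose that all outputs are PPT. Take independent Gaussian encodings $V_A,V_B$ with $K=2$, and put $V=V_A\otimes V_B$. For the Bell projector $\Omega$, the two-qubit operator
\[
V^\dagger\mathcal L(V\Omega V^\dagger)V
\]
is PPT for every realization, because local filters preserve this property. Its average is then PPT as well. By Lemma~\ref{lem:code} the average is a positive multiple of $(\Lambda_{\Gamma_A}\otimes\Lambda_{\Gamma_B})(\Omega)$. Lemma~\ref{lem:two} gives $(\Gamma_A-1)(\Gamma_B-1)\le3$, which proves the last assertion. Letting all $D_n\to\infty$ shows that (ii) implies (iii).
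\end{proof}

The proof also shows what determinants can do. Under (\ref{conv}), some output $\sigma$ has $\bra\chi\sigma^{T_B}\ket\chi<0$ for a vector $\chi$ of Schmidt rank two across the cut. In the Schmidt bases of $\chi$, a $2\times2$ principal minor of $\sigma^{T_B}$ is negative. Minors of the type (\ref{det}) thus locate the threshold (\ref{main}), provided that the bases are optimized over the whole groups $A$ and $B$.

\subsection{Separability for several groups}

The same reduction applies to a partition into any number $k$ of groups $G_1,\dots,G_k$. \emph{All outputs of $\mathcal L$ are separable for this partition in all local dimensions if and only if all outputs of $\Lambda_{C_{G_1}}\otimes\dots\otimes\Lambda_{C_{G_k}}$ are fully separable in all local dimensions.}

The ``if'' part follows from Theorem~\ref{th:comp} and Rule M. Conversely, apply independent encodings with arbitrary fixed dimensions $K_j$ to the groups. Lemma~\ref{lem:code} shows that $\bigotimes_j\Lambda_{\Gamma_{G_j}}$ has fully separable outputs on $\bigotimes_j\mathbb C^{K_j}$. Now let $D_n\to\infty$ and use the closedness of the separable cone.

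\section{Universal separability criterion for density matrices}\label{sec:crit}

Lewenstein \emph{et al.} \cite{Lew} observed that an invertible map with separable outputs gives a sufficient separability test. Here
\[
\Lambda_c^{-1}=\frac1c\Big(\iota-\frac{\tau}{D+c}\Big).
\]
Up to a positive factor, $\mathcal L^{-1}(\rho)$ is therefore
\begin{equation}\label{Q}
Q(\rho)=\sum_{S\subseteq\{1,\dots,N\}}\frac{(-1)^{|S|}}{\prod_{n\in S}(D_n+c_n)}\;I_S\otimes\tr_S\rho .
\end{equation}

\begin{theorem}\label{th:crit}
Let $\rho$ be any density matrix of $N$ subsystems of any dimensions. If $Q(\rho)\ge0$ for some $c_n\ge1$ obeying (\ref{main}), then $\rho$ is separable across $A|B$. For every choice of $c_n\ge1$ violating (\ref{main}), there are dimensions and a state with $Q(\rho)\ge0$ that is not PPT across $A|B$.
\end{theorem}

\begin{proof}
The inequality $Q(\rho)\ge0$ says exactly that $\rho$ is an output of $\mathcal L$. Apply Theorem~\ref{th:cut}.
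\end{proof}

The test consists of one positivity check on a matrix built linearly from $\rho$ and its marginals. It is sufficient for separability, but it is not necessary for an individual state. It differs from the separable balls of Refs.~\cite{GB1,GB2} in that it uses the marginals rather than the purity.

For comparison, the entanglement-breaking property alone justifies the test only at $c_n=1$. That version fails on $\mathcal L(\ket\psi\bra\psi)$ for every pure $\psi$ when all $c_n>1$. Otherwise $\ket\psi\bra\psi$ would be the image of a state under depolarizing channels of visibility below one, and would have full rank.

\section{Discussion}\label{sec:disc}

We now take $N\ge2$ subsystems of the same dimension $D$, all with the same visibility $p$. It is convenient to use the relative excess over the entanglement-breaking point,
\begin{equation}
\eta=(D+1)p-1 .
\end{equation}

\subsection{Separability of $m$ subsystems from the rest}

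Let $p^{\rm sep}_m$ be the largest visibility at which $m$ subsystems are separable from the other $N-m$ for every input state. Define $p^{\rm ppt}_m$ in the same way for the PPT property. Let $r_m>1$ be the unique solution of
\begin{equation}\label{root}
(r^m-1)(r^{N-m}-1)=3 .
\end{equation}
Each factor in (\ref{Gamma}) equals $Dp+(1-p)/D$. Theorem~\ref{th:cut} therefore gives
\begin{equation}\label{pm}
\frac{r_m}{D+r_m}\le p^{\rm sep}_m\le p^{\rm ppt}_m\le\frac{Dr_m-1}{D^2-1},
\end{equation}
or equivalently
\begin{equation}\label{etam}
\frac{D}{D+r_m}\le\frac{\eta^{\rm sep}_m}{r_m-1}\le\frac{\eta^{\rm ppt}_m}{r_m-1}\le\frac{D}{D-1}.
\end{equation}
Equation (\ref{root}) implies $r_m\le1+\sqrt3$. Hence \emph{both excesses equal $(r_m-1)[1+O(1/D)]$, uniformly in $N$ and $m$.}

The left side of (\ref{root}) equals $r^N+1-r^m-r^{N-m}$, which is largest for the balanced cut. That cut therefore has the smallest $r_m$, and
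\begin{equation}
r_{N/2}=(1+\sqrt3)^{2/N}\qquad(N\text{ even}).
\end{equation}
For $N=3$ one finds $r_1=2$. With $c=r_{\lfloor N/2\rfloor}$, a single check of $Q(\rho)\ge0$ certifies separability across all cuts at once.

\subsection{Full separability}

Separability across all cuts does not imply full separability, since the collective channels in (\ref{comp}) can leave entanglement inside a group. Let $p^{\rm full}$ be the largest visibility at which all outputs are fully separable. Put
\begin{equation}\label{qx}
q=\sqrt{1-\frac{(D+1)^2}{3D^2}},\qquad
x_*=\frac1q\tanh\frac{\artanh q}{N}.
\end{equation}

\begin{theorem}\label{th:full}
For all $N,D\ge2$,
\begin{equation}\label{fullb}
\frac{Dx_*}{D-(D-1)x_*}\le\eta^{\rm full}\le\frac{D}{D-1}\big(r_{\lfloor N/2\rfloor}-1\big).
\end{equation}
In particular,
\begin{equation}\label{order}
\frac1N\le(D+1)\,p^{\rm full}-1<\frac{11}{N}.
\end{equation}
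\end{theorem}

\begin{proof}
The lower bound in (\ref{fullb}) is proved in Appendix~\ref{app:full}. The upper bound follows from (\ref{etam}), since fully separable operators are PPT across every cut.

Convexity gives $\artanh(q/N)\le N^{-1}\artanh q$, so $x_*\ge1/N$. The left side of (\ref{fullb}) is at least $x_*$. For $m=\lfloor N/2\rfloor\ge N/3$, Eq.~(\ref{root}) and Bernoulli's inequality give
\[
r_m\le(1+\sqrt3)^{1/m}\le1+\sqrt3/m .
\]
So the right side of (\ref{fullb}) is at most $6\sqrt3/N<11/N$.
\end{proof}

At $N=2$ the lower bound in (\ref{fullb}) corresponds to $c=1+\sqrt3$, which is the exact value in every dimension \cite{LH}. At fixed $D$ and $N\to\infty$, all limit points of $N\eta^{\rm full}$ lie in the interval
\begin{equation}\label{interval}
\Big[\frac{\artanh q}{q},\ \frac{2D}{D-1}\ln(1+\sqrt3)\Big].
\end{equation}
For large $D$ its ends tend to about $1.404$ and $2.010$. Thus local time reversal predicts the correct order of the correction for full separability too.

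As in Sec.~\ref{sec:crit}, inversion gives a criterion: \emph{any $D^N\times D^N$ density matrix with $Q(\rho)\ge0$ at $c=(D+x_*)/[D(1-x_*)]$ is fully separable.}

\subsection{Application to arrays of qubits}

For $D=2$ we have $q=1/2$, and the lower bound in (\ref{fullb}) takes a simple form. \emph{Every state of $N$ qubits is fully separable after local white noise with}
\begin{equation}\label{qubit}
(3p)^N\le3 .
\end{equation}
On the other hand, by (\ref{conv}), some state remains entangled as soon as
\begin{equation}
\Big(\frac{1+3p}{2}\Big)^{\lfloor N/2\rfloor}>1+\sqrt3 .
\end{equation}
Suppose the visibility decays as $p=e^{-\nu t}$. The longest possible lifetime $t_N$ of entanglement then satisfies $\nu t_N=\ln3-\Theta(1/N)$. In dimension $D$, Eq.~(\ref{order}) gives the same law with $\ln(D+1)$ in place of $\ln 3$.

For three and four qubits, (\ref{qubit}) gives $p\le0.480$ and $p\le0.438$. The numerical values reported in Ref.~\cite{FMZ} are $0.477$ and $0.444$, so our closed form is above the first and slightly below the second. For separability across all cuts, (\ref{pm}) gives $p\le1/2$ and $p\le0.452$.

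\subsection{Further directions}

Two constants remain undetermined.

1. At fixed $D$, the two sides of (\ref{etam}) differ by the factor $(D+r_m)/(D-1)$. For qubits and large $N$ it tends to $3$. We do not know whether Gaussian encodings are asymptotically optimal in a fixed dimension.

2. We do not know whether the dimension-independent threshold of full separability equals $c=r_{\lfloor N/2\rfloor}$. The first open case is whether $\Lambda_2^{\otimes3}$ has only fully separable outputs. If it does not, Theorem~\ref{th:cut} shows that some output is entangled although it is separable across all three cuts.

\section{Conclusions}\label{sec:concl}

Local white noise on a group of subsystems is a mixture of maps in which one collective channel acts on a part of the group and the rest is measured. The parameter of this channel is the product of the local ones. It follows that $(C_A-1)(C_B-1)\le3$ is the exact dimension-independent condition for all noisy states to be separable across a cut, for any number of subsystems. It is also the exact condition for all of them to remain positive under local time reversal. The result provides a proved separability criterion for arbitrary density matrices, and thresholds that are exact to leading order in $1/D$. For full separability in any fixed dimension, the threshold exceeds the entanglement-breaking point by a relative amount of order exactly $1/N$.

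\appendix

\section{Derivations}\label{app}

\subsection{The Gaussian average}\label{app:gauss}

Let $\Phi$ be a linear map on the operators of the group, and write $\Phi_{ab,ef}=\bra a\Phi(\ket e\bra f)\ket b$. Then
\[
\big[V^\dagger\Phi(VXV^\dagger)V\big]_{kl}
=\sum\bar V_{ak}V_{ei}\bar V_{fj}V_{bl}\,\Phi_{ab,ef}X_{ij},
\]
where the sum runs over $a,b,e,f,i,j$. Wick's rule gives
\[
\mathbb E\,\bar V_{ak}V_{ei}\bar V_{fj}V_{bl}
=\delta_{ab}\delta_{kl}\delta_{ef}\delta_{ij}+\delta_{ae}\delta_{ki}\delta_{fb}\delta_{jl}.
\]
The average is therefore
\begin{equation}
\tr[\Phi(I)]\,(\tr X)\,I+\Big(\sum_{a,b}\Phi_{ab,ab}\Big)X .
\end{equation}
Both coefficients are multiplicative under tensor products of maps. For $\Lambda_c$ on $\mathbb C^D$ they equal $D(D+c)$ and $D(1+cD)$, respectively. This proves Lemma~\ref{lem:code}.

\subsection{The lower bound for full separability}\label{app:full}

The use of measure-and-prepare maps on all but one subsystem goes back to Ref.~\cite{FMZ}. We add the two-body constraint of Lemma~\ref{lem:two} and solve the resulting inequalities for all $N$.

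Put $\mathcal M=\Lambda_1$ and $\mathcal M'=\Lambda_{-1/D}$. Then
\begin{equation}\label{MM}
\iota=\frac{D}{D+1}(\mathcal M-\mathcal M'),\qquad
\Lambda_c=\frac{\mathcal M-x\mathcal M'}{1-x},
\end{equation}
where
\[
c=\frac{D+x}{D(1-x)},\qquad \eta=\frac{Dx}{D-(D-1)x}.
\]
Set $x=x_*$, which lies in $(0,1)$. We must show that $\Lambda_c^{\otimes N}(\rho)$ is fully separable for every $\rho\ge0$. By the separation theorem it is enough to prove $\tr[W\Lambda_c^{\otimes N}(\rho)]\ge0$ for each Hermitian $W$ that is nonnegative on fully separable operators.

\emph{Constraints.} Fix $\rho$ and $W$. For $0\le l\le N$, let $a_l$ be the average of
\[
\tr\Big[W\Big(\bigotimes_{n\in S}\mathcal M'\otimes\bigotimes_{n\notin S}\mathcal M\Big)(\rho)\Big]
\]
over all sets $S$ of size $l$. Put $w_l=\binom Nlx^l$, with $w_l=0$ for $l>N$. By (\ref{MM}), our goal is
\begin{equation}
\Sigma:=\sum_{l=0}^N(-1)^lw_la_l\ge0 .
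\end{equation}

Apply $\iota$ to one subsystem, $\mathcal M'$ to $l$ others, and $\mathcal M$ to the rest. The output is fully separable by Rule M. Averaging over all such choices gives
\begin{equation}\label{c1}
d_l:=a_l-a_{l+1}\ge0\qquad(0\le l\le N-1).
\end{equation}

Next, $\mathcal M\otimes\mathcal M+3\,\iota\otimes\iota$ is the map (\ref{twomap}) with $\alpha=\beta=1$ and $\zeta=4$, so its outputs are separable. By (\ref{qx}) and (\ref{MM}) it is a positive multiple of
\[
(1-q^2)\,\mathcal M\otimes\mathcal M+(\mathcal M-\mathcal M')\otimes(\mathcal M-\mathcal M').
\]
Apply it to two subsystems, apply $\mathcal M'$ to $l$ others and $\mathcal M$ to the rest, and average. This gives $(2-q^2)a_l-2a_{l+1}+a_{l+2}\ge0$, that is,
\begin{equation}\label{c2}
a_{l+2}-q^2a_l\ge-2d_l\qquad(0\le l\le N-2).
\end{equation}

\emph{Summation by parts.} Let $L=\lfloor N/2\rfloor$ and
\[
R_k=\sum_{j=k}^{L}(w_{2j}-w_{2j+1})\,q^{2(j-k)},\qquad R_{L+1}=0 .
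\]
Then $w_{2k}-w_{2k+1}=R_k-q^2R_{k+1}$. Substituting $a_{2k+1}=a_{2k}-d_{2k}$ in $\Sigma$, we get
\begin{multline}\label{parts}
\Sigma=R_0a_0+\sum_{k=1}^{L}R_k\,(a_{2k}-q^2a_{2k-2})\\
+\sum_{0\le2k<N}w_{2k+1}d_{2k}.
\end{multline}
The binomial theorem gives
\[
R_0=\frac{(1+q)(1-qx)^N-(1-q)(1+qx)^N}{2q}.
\]
This vanishes, because $N\artanh(qx)=\artanh q$. In view of (\ref{c1}), (\ref{c2}) and (\ref{parts}), it now suffices to prove
\begin{equation}\label{need}
0\le2R_k\le w_{2k-1}\qquad(1\le k\le L).
\end{equation}

\emph{Proof of (\ref{need}).} We first bound $Nx$. Consider
\[
h(y)=\Big(1-\frac y2\Big)\frac{\artanh\sqrt y}{\sqrt y}
=1+\sum_{k\ge1}\frac{2k-3}{2(4k^2-1)}\,y^k .
\]
The coefficients with $k\ge2$ are positive, so $h$ is convex on $[0,1)$. Moreover $h(0)=1$ and $h(2/3)=\sqrt{2/3}\,\ln(\sqrt2+\sqrt3)<1$. Since $0<q^2<2/3$, we have $h(q^2)\le1$. Together with $\tanh s\le s$ for $s\ge0$, this yields
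\begin{equation}\label{Nx}
Nx\le\frac{\artanh q}{q}\le\frac{1}{1-q^2/2}\le\frac32 .
\end{equation}

Hence $w_{l+1}\le\frac{3}{2(l+1)}w_l$, and the sequence $w_1,w_2,\dots$ is nonincreasing. It follows that for $k\ge1$
\[
0\le R_k\le\sum_{j\ge k}(w_{2j}-w_{2j+1})\le w_{2k}.
\]
For $k\ge2$ we have $w_{2k}\le\frac38w_{2k-1}$, which gives (\ref{need}). For $k=1$, the equality $0=R_0=1-Nx+q^2R_1$ gives $R_1=(Nx-1)/q^2$. The condition $2R_1\le w_1=Nx$ then reads $Nx(1-q^2/2)\le1$, which holds by (\ref{Nx}).

Thus $\Sigma\ge0$, and the lower bound in (\ref{fullb}) follows. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{RMP} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. \textbf{81}, 865 (2009).

\bibitem{Peres} A. Peres, Phys. Rev. Lett. \textbf{77}, 1413 (1996).

\bibitem{HHH} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A \textbf{223}, 1 (1996).

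\bibitem{STV} A. Sanpera, R. Tarrach, and G. Vidal, Phys. Rev. A \textbf{58}, 826 (1998).

\bibitem{Gurvits} L. Gurvits, J. Comput. Syst. Sci. \textbf{69}, 448 (2004).

\bibitem{Sk} G. A. Skorobagatko, \emph{Universal separability criterion for arbitrary density matrices from causal properties of separable and entangled quantum states}, arXiv:2012.09428.

\bibitem{MZ} L. Morav\v{c}\'ikov\'a and M. Ziman, \emph{Entanglement-annihilating and entanglement-breaking channels}, arXiv:1006.2502.

\bibitem{FRZ} S. N. Filippov, T. Ryb\'ar, and M. Ziman, \emph{Local two-qubit entanglement-annihilating channels}, arXiv:1110.3757.

\bibitem{FZ} S. N. Filippov and M. Ziman, \emph{Bipartite entanglement-annihilating maps: necessary and sufficient conditions}, arXiv:1306.6525.

\bibitem{LH} L. Lami and M. Huber, \emph{Bipartite depolarizing maps}, arXiv:1603.02158.

\bibitem{FMZ} S. N. Filippov, A. A. Melnikov, and M. Ziman, \emph{Dissociation and annihilation of multipartite entanglement structure in dissipative quantum dynamics}, arXiv:1310.4790.

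\bibitem{MRW} A. M\"uller-Hermes, D. Reeb, and M. M. Wolf, \emph{Positivity of linear maps under tensor powers}, arXiv:1502.05630.

\bibitem{CMW} M. Christandl, A. M\"uller-Hermes, and M. M. Wolf, \emph{When do composed maps become entanglement breaking?}, arXiv:1807.01266.

\bibitem{HH} M. Horodecki and P. Horodecki, Phys. Rev. A \textbf{59}, 4206 (1999).

\bibitem{HSR} M. Horodecki, P. W. Shor, and M. B. Ruskai, Rev. Math. Phys. \textbf{15}, 629 (2003).

\bibitem{VT} G. Vidal and R. Tarrach, Phys. Rev. A \textbf{59}, 141 (1999).

\bibitem{HHWY} P. Hayden, M. Horodecki, A. Winter, and J. Yard, Open Syst. Inf. Dyn. \textbf{15}, 7 (2008).

\bibitem{Lew} M. Lewenstein, R. Augusiak, D. Chru\'sci\'nski, S. Rana, and J. Samsonowicz, \emph{Sufficient separability criteria and linear maps}, arXiv:1512.08278.

\bibitem{GB1} L. Gurvits and H. Barnum, Phys. Rev. A \textbf{66}, 062311 (2002).

\bibitem{GB2} L. Gurvits and H. Barnum, Phys. Rev. A \textbf{68}, 042312 (2003).

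\end{thebibliography}

\end{document}
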